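\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor,colortbl,xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\medskip}

\newcommand{\col}[1]{{#1}-\textsc{Coloring}\xspace}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\good}{\cellcolor{green!40}}
\newcommand{\bad}{\cellcolor{red!40}}

\title{Odd-hole-free graphs need not be perfectly divisible\\ and are hard to 6-color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
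\maketitle

\begin{abstract}
A graph is \emph{perfectly divisible} if, in each of its nonempty induced subgraphs, some set of vertices induces a perfect graph and meets all maximum cliques.
Ho\`ang conjectured that all graphs with no odd hole have this property. This would bound their chromatic number by a quadratic function of their clique number.

We disprove the conjecture, already for graphs whose holes all have length four.
In fact, for every graph $F$ in this class we construct another member of the class in which every set meeting all maximum cliques contains an induced copy of $F$.

We also show that $k$-\textsc{Coloring} is \NP-complete in the same class, and thus in odd-hole-free graphs, for every fixed $k \geq 6$.
For $k \geq 7$ this holds for $(P_6,C_5)$-free graphs, a case left open by Hell and Huang.
\end{abstract}

\section{Introduction}
Perfect graphs are the central example of a class in which coloring is well understood, structurally as well as algorithmically.
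A \emph{hole} is an induced cycle with at least four vertices; it is \emph{long} if it has at least five vertices, and \emph{odd} if it has an odd number of them.
By the Strong Perfect Graph Theorem~\cite{SPGT}, a graph is perfect exactly when neither it nor its complement has an odd hole.
This paper is about what survives if we exclude odd holes only in the graph itself.

Scott and Seymour~\cite{SS16} proved that the chromatic number $\chi$ of an odd-hole-free graph is bounded in terms of its clique number $\omega$, but their bound is doubly exponential.
Ho\`ang~\cite{Hoang18,Hoang25} proposed a structural route to a much better one.
A graph is \emph{perfectly divisible} if each of its nonempty induced subgraphs $H$ has a set $A \subseteq V(H)$ such that $H[A]$ is perfect and $\omega(H-A)<\omega(H)$.
By induction, such graphs satisfy $\chi \leq \binom{\omega+1}{2}$.
Ho\`ang conjectured that
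\begin{center}
\emph{every odd-hole-free graph is perfectly divisible.}
\end{center}
He proved this for graphs with no induced banner~\cite{Hoang18}, and Chudnovsky and Sivaraman~\cite{CS19} proved it for graphs with no induced bull.
For $\omega \leq 3$ it follows from the theorem of Chudnovsky, Robertson, Seymour, and Thomas~\cite{CRST10} that $K_4$-free graphs with no odd hole are 4-colorable.
See He, Shi, Wu, and Yao~\cite{HSWY} for recent work on further subclasses.

On the algorithmic side, perfect graphs can be colored optimally in polynomial time~\cite{GLS}, while computing $\chi$ is \NP-hard even in long-hole-free graphs~\cite{KKTW}.
The latter result needs an unbounded number of colors, so it says nothing about \col{$k$} for fixed $k$.
The case $k=3$ is easy: by~\cite{SPGT}, an odd-hole-free graph is 3-colorable unless it contains $K_4$ or an induced complement of a 7-cycle.
To our knowledge, for no $k \geq 4$ was the complexity known in odd-hole-free graphs. The same goes for long-hole-free graphs, where, for instance, a largest independent set can be found in polynomial time~\cite{ACPRS}.

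A special case arises when one excludes the $t$-vertex path $P_t$ and the $\ell$-vertex cycle $C_\ell$ as induced subgraphs; see the survey~\cite{GJPS}.
Here \col{$k$} is polynomial-time solvable for all $k$ if $t \leq 5$~\cite{HKLSS} or $\ell=4$~\cite{GPSgirth}.
Hell and Huang~\cite{HH} proved that for $k \geq 5$ it is \NP-complete in all cases with $t \geq 6$ and $\ell \geq 5$, except possibly for $(P_6,C_5)$-free graphs.
These graphs have no odd holes, and Chudnovsky, Maceli, Stacho, and Zhong~\cite{CMSZ} gave a polynomial-time algorithm for their \col{4}.

Our starting point is an idea that drives the hardness proofs of Piecyk and Rz\k{a}\.zewski~\cite{PR} for list coloring of ordered graphs.
Two parts of a construction that use disjoint sets of colors can be joined by all possible edges.
The new edges do not affect the colorings, but they destroy forbidden induced subgraphs, and the parts still communicate through additional vertices.
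Earlier forms of this device appear in the work of Golovach, Paulusma, and Song~\cite{GPSgaps} and Huang~\cite{Huang}.

For us the difficulty is that lists are not available.
Take a path $xyz$ with lists $\{1,3\},\{1,2\},\{2,4\}$, as in one of the reductions in~\cite{PR}.
If we enforce the lists with a clique $p_1,\ldots,p_4$, where $p_i$ is adjacent to the vertices that must avoid color $i$, then $p_2xyzp_1$ is a 5-hole.
We therefore let the join do this work as well. Both $\chi$ and $\omega$ are additive over joins, so the joined parts have separate budgets, and we control the use of each budget with complements of paths and cycles.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|ccccc|}
\hline
Class & perfectly divisible & $k=3$ & $k=4$ & $k=5$ & $k=6$ & $k \geq 7$\\ \hline
perfect & \good yes & \good & \good & \good & \good & \good \cite{GLS}\\
$(P_6,C_5)$-free & ? & \good & \good \cite{CMSZ} & ? & ? & \bad Theorem~\ref{thm:seven}\\
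long-hole-free & \bad no, Corollary~\ref{cor:hoang} & \good & ? & ? & \bad Theorem~\ref{thm:six} & \bad \\
odd-hole-free & \bad no & \good \cite{SPGT} & ? & ? & \bad & \bad \\ \hline
\end{tabular}
\caption{Perfect divisibility and the complexity of \col{$k$}. In the last five columns, green stands for polynomial time and red for \NP-completeness.}
\label{tab:summary}
\end{table}

Our results are placed among the known ones in Table~\ref{tab:summary}.
The main one is that Ho\`ang's conjecture is false, even for long-hole-free graphs; see Corollary~\ref{cor:hoang}.
It cannot be repaired by allowing $A$ to be a union of a bounded number of perfect sets.
Indeed, Theorem~\ref{thm:main} shows that any prescribed odd-hole-free graph can be forced to appear inside $A$.

Next, we prove that \col{$k$} is \NP-complete in $(P_6,C_5,C_6)$-free graphs for every $k \geq 7$; see Theorem~\ref{thm:seven}.
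For these values of $k$ and all $\ell \geq 4$, this finishes the classification for $(P_t,C_\ell)$-free graphs.
If longer induced paths are allowed, six colors suffice: by Theorem~\ref{thm:six}, \col{$k$} is \NP-complete in long-hole-free graphs for every $k \geq 6$.

The cases that we could not resolve are collected in the last section.

\section{Preliminaries}
All graphs are finite and simple, and $[n]=\{1,\ldots,n\}$.
A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$.
We write $N(v)$ for the neighborhood of $v$; a \emph{non-neighbor} of $v$ is a vertex outside $N(v) \cup \{v\}$.
Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present.
A set $M$ is a \emph{module} if each vertex outside $M$ is complete or anticomplete to $M$.
We identify holes with their vertex sets, and the empty set counts as a clique.

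\paragraph{Holes.}
Let $\Lambda(G)$ be the set of lengths of long holes of $G$.

\begin{observation}\label{obs:holes}
Every long hole $C$ of a graph $G$ has the following properties.
\begin{enumerate}[(H1)]
\item For $v \in C$, the non-neighbors of $v$ in $C$ induce a path with $|C|-3 \geq 2$ vertices.
\item If $Q \subseteq C$ is a clique, then $G[C \setminus Q]$ is connected.
\item If $M$ is a module of $G$, then $|C \cap M| \leq 1$ or $C \subseteq M$.
\end{enumerate}
\end{observation}
\begin{proof}
Only (H3) needs an argument. Suppose that $2 \leq |C \cap M|<|C|$.
Some vertex of $C \setminus M$ has a neighbor in $C \cap M$, so it is complete to this set.
Hence $C \cap M$ consists of two non-adjacent vertices. They have the same two neighbors in $C$, so $|C|=4$, a contradiction.
\end{proof}

\paragraph{Substitution.}
For nonempty graphs $F$ and $H$, the graph $F \circ H$ consists of disjoint copies of $H$, one for each vertex of $F$. Two copies are complete to each other if the corresponding vertices are adjacent, and anticomplete otherwise.
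We have $\omega(F \circ H)=\omega(F)\,\omega(H)$, and (H3) gives
\begin{equation}\label{eq:subst}
\Lambda(F \circ H) \subseteq \Lambda(F) \cup \Lambda(H).
\end{equation}
We set $F^0=K_1$ and $F^{j+1}=F \circ F^j$.

\paragraph{Special graphs.}
The \emph{circular clique} $K_{n/d}$ has vertex set $\Z_n$, and two vertices are adjacent if their cyclic distance is at least $d$.
We need $K_{7/2}$, which is the complement of $C_7$ and is not perfect, and $K_{13/3}$.
The following properties are known, see e.g.~\cite{HMRSV}; we include the short proof.

\begin{lemma}\label{lem:circular}
Let $(d,q) \in \{(2,3),(3,4)\}$ and $n=dq+1$.
Then $K_{n/d}$ is not $q$-colorable, but all its proper induced subgraphs are.
Moreover, $K_{n/d}$ has no long hole and no induced $P_6$.
\end{lemma}
\begin{proof}
Since $n>3(d-1)$, an independent set lies within $d$ cyclically consecutive vertices, so $q$ colors do not suffice.
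After deleting a vertex, the rest splits into $q$ such sets.

Each long hole, as well as $P_6$, has a hole of length 4 or 5 in its complement. Suppose that the complement of $K_{n/d}$ has such a hole.
Each step along it changes the position by at most $d-1$, and $5(d-1)<n$, so it lifts to a closed sequence of integers with steps of size at most $d-1$.
The two neighbors of the smallest of these integers differ by less than $d$, which gives a chord.
\end{proof}

\section{Perfect divisibility}
This section is devoted to our main result.

\begin{theorem}\label{thm:main}
For every nonempty graph $F$ there is a graph $G$ with $\Lambda(G) \subseteq \Lambda(F)$ such that, for every set $A \subseteq V(G)$ meeting all maximum cliques of $G$, the graph $G[A]$ contains an induced copy of $F$.
\end{theorem}

Before proving it, we derive the counterexample.

\begin{corollary}\label{cor:hoang}
For every $r \geq 1$ there is a long-hole-free graph in which no union of $r$ sets, each inducing a perfect graph, meets all maximum cliques.
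In particular, not every odd-hole-free graph is perfectly divisible.
\end{corollary}
\begin{proof}
Let $R=K_{7/2}$. As $R$ is not perfect, a set inducing a perfect subgraph of $R^r$ is disjoint from one of the seven copies of $R^{r-1}$.
By induction, $V(R^r)$ cannot be covered by $r$ such sets.
By Lemma~\ref{lem:circular} and~\eqref{eq:subst} we have $\Lambda(R^r)=\emptyset$, so it suffices to apply Theorem~\ref{thm:main} to $F=R^r$.
\end{proof}

Iterated substitution is the standard source of odd-hole-free graphs with large chromatic number~\cite{SS16}, and its Ramsey property used above is folklore.
We need a quantitative form: deleting an $F$-free set from $F^j$ removes only a small fraction of the clique number.

\begin{lemma}\label{lem:power}
Let $F$ be a graph with $w=\omega(F) \geq 2$ in which every vertex lies in a maximum clique.
If $S \subseteq V(F^j)$ induces an $F$-free graph, then $\omega(F^j-S) \geq w^j-(w-1)^j$.
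\end{lemma}
\begin{proof}
For $j=0$ the bound is $0$. Assume that it holds for $j$ and consider $F^{j+1}=F \circ F^j$.
If $S$ met every copy of $F^j$, it would contain an induced $F$. So $S$ misses the copy corresponding to some $v \in V(F)$.
Choose a maximum clique of $F$ containing $v$.
Take a clique of size $w^j$ in the copy of $v$, and the cliques given by induction in the other $w-1$ copies.
Their union is a clique that avoids $S$ and has size at least
\[
w^j+(w-1)\bigl(w^j-(w-1)^j\bigr)=w^{j+1}-(w-1)^{j+1}. \qedhere
\]
\end{proof}

The plan is to replace each vertex of $F^j$ by a four-vertex path.
By Lemma~\ref{lem:power}, an $F$-free set $A$ misses many pairwise complete paths, which together almost reach the clique number.
To each such family of paths we attach a blow-up of $F$, in which every blown-up vertex makes up the deficit on its own.
Normally two adjacent vertices would then create a larger clique. This is prevented by the paths assigned to the edge between them.

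\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w=\max(2,\omega(F))$. We may assume that every vertex of $F$ lies in a clique of size $w$. Otherwise we attach to each vertex its own clique of $w-1$ new neighbors, which creates no hole and only strengthens the conclusion.
Let $m=|E(F)| \geq 1$, and orient the edges of $F$ arbitrarily.

Choose positive integers $j$ and $N$ such that
\begin{equation}\label{eq:param}
2w^j \leq (2m+1)N \qquad\text{and}\qquad mN \leq w^j-(w-1)^j.
\end{equation}
They exist: for $N=\lceil 2w^j/(2m+1) \rceil$ and $j \to \infty$, the ratio $mN/w^j$ tends to $\frac{2m}{2m+1}<1$, while $(w^j-(w-1)^j)/w^j$ tends to $1$.

\paragraph{The construction.}
We start with the graph $F^j \circ P_4$, which we call the \emph{core}.
For $x \in V(F^j)$, the vertex set of the corresponding copy of $P_4$ is called a \emph{link} and denoted by $M_x=\{a_x,b_x,c_x,d_x\}$, where the path is
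\[
b_x - d_x - a_x - c_x.
\]
So the non-adjacent pairs in $M_x$ are $a_xb_x$, $b_xc_x$, and $c_xd_x$.

For every clique $K$ of $F^j$ of size $mN$, we do the following.
Let $W_K=\bigcup_{x \in K} M_x$; the links in this union are pairwise complete.
Fix a partition of $K$ into sets $K_e$, for $e \in E(F)$, each of size $N$.
Add a new copy of the graph obtained from $F$ by substituting an $N$-vertex clique for each vertex. Denote its vertex set by $Z_K$, and the clique corresponding to $v \in V(F)$ by $Z_{K,v}$.
Add all edges between $Z_K$ and $W_K$, with these exceptions: for every edge $e$ of $F$, oriented from $u$ to $v$, and every $x \in K_e$,
\[
a_x \text{ is anticomplete to } Z_{K,u} \qquad\text{and}\qquad d_x \text{ is anticomplete to } Z_{K,v}.
\]
There are no other edges, so all neighbors of vertices of $Z_K$ lie in $Z_K \cup W_K$.
Call the resulting graph $G$.
For every link $M_x$, the construction guarantees that
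\begin{equation}\label{eq:star}
\text{each vertex outside $M_x$ is anticomplete to $M_x$, or adjacent to $b_x$, $c_x$, and at least one of $a_x,d_x$.}
\end{equation}

\paragraph{Cliques.}
We first find the maximum cliques that matter.

\begin{claim}\label{clm:omega}
We have $\omega(G)=(2m+1)N$. For every $K$ and every $v \in V(F)$, the set $Z_{K,v} \cup W_K$ contains a maximum clique of $G$.
\end{claim}
\begin{claimproof}
For every $x \in K$, the set $Z_{K,v}$ is complete to at least one of the edges $a_xc_x$ and $b_xd_x$.
Choosing such an edge in each of the $mN$ links and adding $Z_{K,v}$ gives a clique of size $(2m+1)N$. At least one clique $K$ exists, as $mN \leq w^j$.

Now let $Q$ be any clique of $G$. If $Q$ lies in the core, then $|Q| \leq 2w^j \leq (2m+1)N$ by~\eqref{eq:param}.
Otherwise $Q$ meets some $Z_K$, and so $Q \subseteq Z_K \cup W_K$.
The vertices $v$ with $Q \cap Z_{K,v} \neq \emptyset$ form a clique $D$ of $F$; let $s=|D|$.
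Each link contains at most two vertices of $Q$.
If $e$ has both ends in $D$ and $x \in K_e$, then $a_x,d_x \notin Q$, and so $|Q \cap M_x| \leq 1$.
There are $\binom{s}{2}N$ such links. Since $s-\binom{s}{2} \leq 1$ for every positive integer $s$, we get
\[
|Q| \leq sN+2mN-\binom{s}{2}N \leq (2m+1)N,
\]
as claimed.
\end{claimproof}

\begin{claim}\label{clm:hit}
If $A$ meets all maximum cliques of $G$, then $G[A]$ contains an induced $F$.
\end{claim}
\begin{claimproof}
Let $S$ be the set of vertices $x$ of $F^j$ with $M_x \cap A \neq \emptyset$.
If $S$ contains an induced copy of $F$, then so does $A$: pick one vertex of $A$ from each of the corresponding links.
Otherwise, by Lemma~\ref{lem:power} and~\eqref{eq:param}, there is a clique $K$ of size $mN$ in $F^j-S$.
Then $A \cap W_K=\emptyset$, so by Claim~\ref{clm:omega} the set $A$ meets $Z_{K,v}$ for every $v \in V(F)$.
One vertex of $A$ from each of these sets gives an induced $F$.
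\end{claimproof}

\paragraph{Holes.}
The set $W_K$ is not a clique, but the next claim shows that a long hole can only use a clique from it.

\begin{claim}\label{clm:link}
If $C$ is a long hole of $G$, then $C \cap M_x$ is a clique for every link $M_x$.
\end{claim}
\begin{claimproof}
We omit the index $x$. Suppose that $C$ contains two non-adjacent vertices of $M$.
Exchanging $a$ with $d$ and $b$ with $c$ preserves both $G[M]$ and~\eqref{eq:star}, so we may assume that $C$ contains $b$ and at least one of $a,c$.

By~\eqref{eq:star}, every non-neighbor of $b$ other than $a$ and $c$ is anticomplete to $M$.
Hence, by (H1), the non-neighbors of $b$ in $C$ are exactly $a$ and $c$, and $|C|=5$.
As $c,b \in C$, the symmetric argument shows that the non-neighbors of $c$ in $C$ are exactly $b$ and $d$.
So $C$ consists of the path $b-d-a-c$ and one more vertex, which is adjacent to $b$ and $c$ but to neither $a$ nor $d$.
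This contradicts~\eqref{eq:star}.
\end{claimproof}

\begin{claim}\label{clm:holes}
$\Lambda(G) \subseteq \Lambda(F)$.
\end{claim}
\begin{claimproof}
Let $C$ be a long hole of $G$. By~\eqref{eq:subst}, it is enough to show that $C$ lies in the core or in a single set $Z_K$.
So assume that $C$ meets some $Z_K$.
By Claim~\ref{clm:link}, and because the links in $W_K$ are pairwise complete, $C \cap W_K$ is a clique.
By (H2), the set $C \setminus W_K$ is connected, and hence it is contained in $Z_K$.

Suppose that there is $p \in C \cap W_K$. By (H1), $p$ has at least two non-neighbors in $C$.
They are not in the clique $C \cap W_K$, so they are in $Z_K$.
But all non-neighbors of $p$ in $Z_K$ belong to one set $Z_{K,v}$.
This set is a module of $G$ that does not contain $p$, contrary to (H3).
Thus $C \subseteq Z_K$.
\end{claimproof}

Claims~\ref{clm:hit} and~\ref{clm:holes} give the theorem.
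\end{proof}

\section{Hardness results}
Both reductions produce graphs of the following form.
A partition $(X,Y,Z)$ of $V(G)$ is a \emph{$(p,q)$-frame} if $X$ is complete to $Y$, the set $X$ contains a clique of size $p$, and $Y$ contains a clique of size $q$.
The join between $X$ and $Y$ has two effects. First, it replaces the lists.

\begin{lemma}\label{lem:palette}
A graph $G$ with a $(p,q)$-frame $(X,Y,Z)$ is $(p+q)$-colorable if and only if $Z$ has a partition $(Z_X,Z_Y)$ such that $G[X \cup Z_X]$ is $p$-colorable and $G[Y \cup Z_Y]$ is $q$-colorable.
\end{lemma}
\begin{proof}
Given the partition, color the two graphs with disjoint sets of colors.
Conversely, a $(p+q)$-coloring uses at least $p$ colors on $X$ and at least $q$ other colors on $Y$, so it uses exactly $p$ on $X$.
Let $Z_X$ consist of the vertices of $Z$ with one of these $p$ colors.
\end{proof}

We call such a partition \emph{valid}.
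Second, the join destroys long holes that visit both sides.
For an edge $zz'$, a \emph{private neighbor} of $z$ is a vertex of $N(z) \setminus (N(z') \cup \{z'\})$.

\begin{lemma}\label{lem:join}
Let $(X,Y,Z)$ be a $(p,q)$-frame of $G$, where $G[Z]$ has maximum degree at most 1.
Suppose that for every edge $zz'$ of $G[Z]$ and each $U \in \{X,Y\}$, the private neighbors of $z$ in $U$ are complete to the private neighbors of $z'$ in $U$.
Then no long hole meets both $X$ and $Y$.
If $Z$ is independent, then no induced $P_6$ meets both $X$ and $Y$.
\end{lemma}
\begin{proof}
Let $C$ be a long hole or an induced $P_6$ meeting both sets.
It has no triangle, no 4-cycle, and no vertex of degree more than 2.
As $X$ is complete to $Y$, the set $C \setminus Z$ therefore induces an edge, or a three-vertex path with both ends in the same set $U \in \{X,Y\}$.

If $C$ is a hole, then $C \cap Z$ induces a path, which has at most two vertices.
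So $C$ consists of an edge $zz'$ of $G[Z]$ and a three-vertex path as above.
The ends of that path are non-adjacent private neighbors of $z$ and $z'$ in $U$, a contradiction.

If $C$ is an induced $P_6$, then $C \cap Z$ has at least three vertices and at most two components, so $Z$ is not independent.
\end{proof}

A \emph{gadget} is a graph with some vertices designated as \emph{terminals}; the other vertices form its \emph{body}.
A set $T$ of terminals is \emph{$q$-admissible} if $T$ together with the body induces a $q$-colorable graph.
In our instances $Z$ is the set of all terminals, the bodies are pairwise disjoint, and each of $G[X \cup Z]$ and $G[Y \cup Z]$ is a disjoint union of gadgets.
So validity of a partition can be checked gadget by gadget.

We reduce from 3-\textsc{Sat}. Let $\Phi$ be a formula with $m \geq 1$ clauses, each with exactly three literals.
For $j \in [m]$ and $i \in [3]$, we introduce a terminal $t^i_j$ representing the $i$-th literal of the $j$-th clause.

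The \emph{variable gadget} of a variable $x$ is obtained from $K_{7/2}$ as follows. Replace the vertex $0$ by the set $T^+_x$ of terminals representing positive occurrences of $x$, and the vertex $1$ by the set $T^-_x$ of those representing negative ones.
Each terminal gets the neighbors in $\{2,\ldots,6\}$ of the vertex it replaces, and the terminals are pairwise non-adjacent.

\begin{observation}\label{obs:variable}
A set of terminals of the variable gadget of $x$ is 3-admissible if and only if it is contained in $T^+_x$ or in $T^-_x$.
The gadget has no long hole and no induced $P_6$, and its body contains a triangle.
\end{observation}
\begin{proof}
Adding a vertex with the same neighborhood as an existing one does not change the chromatic number.
Neither $P_6$ nor a long hole has two vertices with the same neighborhood.
So the claims on colorings, holes, and paths follow from Lemma~\ref{lem:circular}. The vertices $2,4,6$ form a triangle.
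\end{proof}

Membership in \NP{} is clear throughout.
Adding a universal vertex increases $\chi$ by one and creates no hole and no induced $P_6$, so in each theorem it suffices to treat the smallest $k$.

\subsection{\texorpdfstring{$(P_6,C_5)$}{(P6,C5)}-free graphs}

\begin{theorem}\label{thm:seven}
For every $k \geq 7$, \col{$k$} is \NP-complete in $(P_6,C_5,C_6)$-free graphs.
\end{theorem}

We represent a clause by a vertex-critical graph with three independent terminals. This idea is due to Huang~\cite{Huang}.

\begin{proof}
Let $k=7$. For $j \in [m]$, the \emph{clause gadget} is a copy of $K_{13/3}$ whose vertices $0,1,2$ are the terminals $t^1_j,t^2_j,t^3_j$.
These are pairwise non-adjacent, and the body contains the clique $\{3,6,9,12\}$.
By Lemma~\ref{lem:circular}, a set of terminals of this gadget is 4-admissible if and only if it omits at least one of the three.

Let $X$ be the union of the bodies of the variable gadgets, $Y$ the union of the bodies of the clause gadgets, and $Z$ the set of terminals.
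Let $G$ be the union of all gadgets together with all edges between $X$ and $Y$.
Then $(X,Y,Z)$ is a $(3,4)$-frame and $Z$ is independent.
By Lemma~\ref{lem:join}, a long hole or an induced $P_6$ lies in $G[X \cup Z]$ or in $G[Y \cup Z]$, and thus in a single gadget.
This is excluded by Observation~\ref{obs:variable} and Lemma~\ref{lem:circular}.

A partition $(Z_X,Z_Y)$ is valid exactly when $Z_X$ contains a literal from each clause and no two opposite literals.
Such a set exists if and only if $\Phi$ is satisfiable, so the theorem follows from Lemma~\ref{lem:palette}.
\end{proof}

\subsection{Long-hole-free graphs}

\begin{theorem}\label{thm:six}
For every $k \geq 6$, \col{$k$} is \NP-complete in long-hole-free graphs.
\end{theorem}

We now have only three colors on each side.
The graph $K_{7/2}$ can still express a clause, but it has no independent set of size three, so two of its terminals must be adjacent.
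We have to connect these two terminals to different variables while keeping their private neighbors complete to each other.
This is the purpose of the following \emph{double conflict gadget}.

\begin{lemma}\label{lem:double}
There is a long-hole-free gadget with terminals $s^1,t^1,s^2,t^2$ such that:
\begin{enumerate}[(D1)]
\item the only edge between terminals is $s^1s^2$, and the private neighbors of $s^1$ are complete to those of $s^2$;
\item the sets $\{s^1,t^1\}$ and $\{s^2,t^2\}$ are not 3-admissible;
\item the sets $\{t^1,s^2\}$, $\{s^1,t^2\}$, and $\{t^1,t^2\}$ are 3-admissible.
\end{enumerate}
\end{lemma}

We first use the gadget and construct it afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $k=6$. For each $j \in [m]$, we introduce new terminals $s^1_j,s^2_j,s^3_j$ and three gadgets:
\begin{itemize}
\item a \emph{clause gadget}, which is a copy of $K_{7/2}$ whose vertices $6,1,0$ are $s^1_j,s^2_j,s^3_j$, respectively;
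\item a \emph{conflict gadget}, which is a copy of $K_{7/2}$ whose vertices $0,1$ are $s^3_j,t^3_j$, respectively;
\item a double conflict gadget with terminals $s^1_j,t^1_j,s^2_j,t^2_j$.
\end{itemize}
Let $X$ be the union of the bodies of the variable and clause gadgets, $Y$ the union of the bodies of the conflict and double conflict gadgets, and $Z$ the set of terminals.
Let $G$ be the union of all gadgets together with all edges between $X$ and $Y$.
Both $X$ and $Y$ contain triangles, so $(X,Y,Z)$ is a $(3,3)$-frame.

The edges of $G[Z]$ are exactly the edges $s^1_js^2_j$, and each of them is present in one gadget on each side.
Each terminal also lies in exactly one gadget on each side. Hence $G[X \cup Z]$ and $G[Y \cup Z]$ are disjoint unions of gadgets.

\begin{claim}
$G$ has no long hole.
\end{claim}
\begin{claimproof}
The private neighbors of $s^1_j$ and $s^2_j$ in $X$ are, respectively, the vertices $2$ and $5$ of the clause gadget, and these are adjacent.
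For $Y$ we use (D1).
So Lemma~\ref{lem:join} applies, and a long hole would lie in a single gadget. No gadget has one.
\end{claimproof}

\begin{claim}
There is a valid partition if and only if $\Phi$ is satisfiable.
\end{claim}
\begin{claimproof}
Let $(Z_X,Z_Y)$ be valid and let $j \in [m]$.
The clause gadget is not 3-colorable, so $s^i_j \in Z_Y$ for some $i$.
Then $t^i_j \in Z_X$: this follows from (D2) if $i \leq 2$, and from the conflict gadget if $i=3$.
By Observation~\ref{obs:variable}, the set $Z_X$ contains no two opposite literals. Making all literals in $Z_X$ true satisfies $\Phi$.

Conversely, fix a satisfying assignment, and in each clause choose one true literal.
If it is the $i$-th literal of the $j$-th clause, put $t^i_j$ in $Z_X$ and $s^i_j$ in $Z_Y$. For $i' \neq i$, put $t^{i'}_j$ in $Z_Y$ and $s^{i'}_j$ in $Z_X$.
Only true literals are in $Z_X$, so every variable gadget meets $Z_X$ in a 3-admissible set.
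Every clause gadget has a terminal outside $Z_X$, and every conflict gadget has a terminal outside $Z_Y$, so Lemma~\ref{lem:circular} applies to them.
Every double conflict gadget meets $Z_Y$ in one of the sets in (D3).
So the partition is valid.
\end{claimproof}

The theorem now follows from Lemma~\ref{lem:palette}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Take two copies of $K_{7/2}$, on vertices $u_0,\ldots,u_6$ and $v_0,\ldots,v_6$. Between them add exactly the following edges:
\begin{itemize}
\item $u_0v_0$ and $u_2v_2$;
\item all four edges between $\{u_5,u_6\}$ and $\{v_5,v_6\}$;
\item $u_0v_i$ and $v_0u_i$ for $i \in \{3,4,5,6\}$.
\end{itemize}
Set $s^1=u_0$, $t^1=u_1$, $s^2=v_0$, and $t^2=v_1$. Exchanging the two copies is an automorphism.

The only edge between terminals is $u_0v_0$.
The private neighbors of $u_0$ are $u_2,v_6$, and those of $v_0$ are $v_2,u_6$.
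All of $u_2v_2$, $u_2u_6$, $v_6v_2$, $v_6u_6$ are edges, so (D1) holds.
Property (D2) holds because $K_{7/2}$ is not 3-colorable.
For (D3), we use the following color classes; the case of $\{s^1,t^2\}$ is symmetric to the first one.
\[
\begin{array}{llll}
\{t^1,s^2\}: & \{u_1,u_2,v_6,v_0\}, & \{u_3,u_4,v_4,v_5\}, & \{u_5,u_6,v_2,v_3\};\\[2pt]
\{t^1,t^2\}: & \{u_1,u_2,v_5,v_6\}, & \{u_3,u_4,v_3,v_4\}, & \{u_5,u_6,v_1,v_2\}.
\end{array}
\]

Suppose that the gadget has a long hole $C$, and assume first that $u_0 \in C$.
The non-neighbors of $u_0$ are $u_1,u_6,v_1,v_2$, and the only edge among them is $u_1u_6$.
By (H1), the hole is $u_0 - p - u_1 - u_6 - q - u_0$, where $p$ and $q$ are non-adjacent private neighbors of $u_1$ and $u_6$, respectively.
We have
\[
N(u_1)=\{u_3,u_4,u_5,u_6\} \qquad\text{and}\qquad N(u_6)=\{u_1,u_2,u_3,u_4,v_0,v_5,v_6\}.
\]
So $p=u_5$ and $q \in \{u_2,v_0,v_5,v_6\}$. These four vertices are all adjacent to $u_5$, a contradiction.
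Thus $u_0 \notin C$, and by symmetry $v_0 \notin C$.

Every neighbor of $u_5$ other than $u_0$ is adjacent to $u_6$.
If $C$ contained both $u_5$ and $u_6$, it would therefore be a 4-cycle.
Since $u_2$ is adjacent to both of them, $Q=C \cap \{u_2,u_5,u_6\}$ is a clique.
By Lemma~\ref{lem:circular}, the hole $C$ meets both copies of $K_{7/2}$.
There are no edges between $\{u_1,u_3,u_4\}$ and $\{v_1,\ldots,v_6\}$, so (H2) applied to $Q$ shows that $C$ avoids $u_1,u_3,u_4$.
Hence $C$ has at most two vertices in the first copy. By symmetry it has at most two in the second, which contradicts $|C| \geq 5$.
\end{proof}

\section{Conclusion}
Several questions remain open.
The first is how small the clique number of a counterexample to Ho\`ang's conjecture can be.
It is at least 4 by~\cite{CRST10}.
For $F=K_{7/2}$, condition~\eqref{eq:param} holds with $j=9$ and $N=1358$, which gives clique number $39382$. We have not tried to optimize this value.

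Second, Theorem~\ref{thm:main} does not rule out a polynomial bound on $\chi$ in terms of $\omega$ for odd-hole-free graphs.
Nor does it refute the conjecture of Ho\`ang and McDiarmid~\cite{HM} that every odd-hole-free graph with an edge can be split into two parts of smaller clique number.
It does show that any prescribed odd-hole-free graph can be forced to appear in \emph{both} parts of such a split, since each part meets all maximum cliques.

Finally, both reductions produce graphs with $O(m)$ vertices.
Hence, assuming the Exponential Time Hypothesis~\cite{IPZ}, the problems in Theorems~\ref{thm:seven} and~\ref{thm:six} cannot be solved in time $2^{o(n)}$ on $n$-vertex graphs.
We do not know the complexity of \col{$k$} for $k \in \{4,5\}$ in odd-hole-free or long-hole-free graphs, nor for $k \in \{5,6\}$ in $(P_6,C_5)$-free graphs.
Going below six colors seems to need a different construction.
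One side of a frame would have at most two colors, and an odd-hole-free graph is 2-colorable as soon as it has no triangle.
So that side could not express a conflict between two non-adjacent terminals.

\end{document}
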